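\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PowWP}{\mathrm{PowerWP}}
\newcommand{\KP}{\mathrm{Knapsack}}
\newcommand{\mat}[2]{\begin{pmatrix} #1 & #2 \\ 0 & 1 \end{pmatrix}}

\begin{document}

\title[Knapsack in Baumslag-Solitar groups by carries]{Knapsack in solvable
Baumslag-Solitar groups without B\"uchi arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Ganardi, Lohrey and Zetzsche
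that knapsack is $\NP$-complete for every group
$\BS(1,q) = \langle a,t \mid tat^{-1} = a^q\rangle$ with $q \ge 2$. The original
proof rests on the $\NP$ upper bound for existential B\"uchi arithmetic. Ours
uses carries in base $q$, the pigeonhole principle and modular exponentiation.
We also give a direct proof of their theorem that the power word problem is in
$\TC^0$ for the matrix groups $T(\alpha)$, among which are the groups $\BS(1,q)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The knapsack problem}
Writing a number as a sum of given numbers, with repetitions allowed, is a
classical $\NP$-complete problem. Myasnikov, Nikolaev and Ushakov \cite{MNU}
carried it over to an arbitrary finitely generated group: given
$g_1,\ldots,g_d,h$, one has to decide whether
\begin{equation}\label{eq-knapsack}
g_1^{x_1} \cdots g_d^{x_d} = h
\end{equation}
for some $x_1,\ldots,x_d \in \N$. Ganardi, Lohrey and Zetzsche \cite{GLZ}
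(see \cite{LZ} for the conference version) proved that this problem is
$\NP$-complete for the Baumslag-Solitar groups $\BS(1,q)$, $q \ge 2$. The
difficulty lies in the upper bound. As they show for $q=2$, the smallest solution
can be doubly exponential, and so a solution cannot serve as a certificate.
The following results are the closest to our work:
\begin{itemize}
\item The proof in \cite{GLZ} translates \eqref{eq-knapsack} into existential
B\"uchi arithmetic. It then applies the theorem of Gu\'epin, Haase and Worrell
\cite{GHW} that this theory is in $\NP$. The core of that theorem is an $\NP$
certificate for reachability in the exponentially large automaton of a system of
linear equations.
\item Chistikov, Mansutti and Starchak \cite{CMS} obtained the $\NP$ bound for a
larger theory by quantifier elimination. Their procedure can take the place of
\cite{GHW}.
\item Membership in rational subsets of $\BS(1,q)$ includes knapsack, but it is
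$\mathsf{PSPACE}$-complete \cite{CCZ}.
\item Mandel and Ushakov \cite{MU} solve equations $\sum_i c_i q^{k_i} = c$ in
$\NP$ by bounding the gaps between the unknowns $k_i$. Knapsack leads to
additional terms $y_i q^{k_i}$ with unknown $y_i \in \N$, and these terms cause
the large solutions.
\end{itemize}
Our main contribution is a proof of $\NP$-completeness (Theorem~\ref{thm-KP})
that uses none of these results. It needs no logic, automata or integer
programming. We turn \eqref{eq-knapsack} into a single equation between powers of
$q$, sort the exponents, and guess the carry at each of them. What remains is one
condition
\[
u - r q^{\gamma} \in \beta\N
\]
for each gap $\gamma$ between consecutive exponents, where $u,r,\beta$ have
polynomially many bits. This condition concerns only a sign and a residue. It can
therefore be checked for binary $\gamma$, and it is eventually periodic in
$\gamma$, which bounds the gaps.

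Several ingredients are borrowed. Taking the diagonal entries of the partial
products as unknowns is an idea of \cite{GLZ}. Bounded carries are the states of
the usual automaton for a linear equation \cite{BC,WB}, on which \cite{GHW} also
builds. Ordering exponents and using the periodicity of powers are familiar from
Semenov's work \cite{Sem} and from \cite{GHW,CMS}. The observation that makes the
proof short is Lemma~\ref{lem-carries}. A run of the automaton between two
exponents has to read numbers that fit into the gap between them. For knapsack
this size restriction can be dropped, because numbers that overflow just give
another solution. Reachability is then replaced by membership in a submonoid
of~$\Z$.

\subsection{The power word problem}
If the $x_i$ in \eqref{eq-knapsack} are given in binary and $h=1$, one gets the
power word problem of Lohrey and Wei{\ss} \cite{LW}. The other complexity theorem
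of \cite{GLZ} puts this problem in $\TC^0$ for a family of matrix groups
$T(\alpha)$, $\alpha \in \CC \setminus \{0\}$. Its proof uses the result of
\cite{LW} for $\Z \wr \Z$, and a root test for sparse polynomials that is based on
Lenstra's explicit gap theorem \cite{Len}. We reprove it as
Theorem~\ref{thm-PowWP}. Here the gain is more modest. We keep the reduction to
sparse polynomials from \cite{GLZ} and then shorten the gaps once more. Since
$\alpha$ is fixed, a few lines of Lenstra's argument suffice, and $\Z \wr \Z$
needs no separate algorithm. The undecidability of systems of exponent equations
is obtained in \cite{GLZ} by a reduction of a few lines, and we do not
revisit it.

\section{Preliminaries}

We let $\N = \{0,1,2,\ldots\}$ and write $[m,n]$ for the set of integers from $m$
to $n$. The set of sums $b_0y_0 + \cdots + b_jy_j$ with all $y_i \in \N$ is
denoted by $b_0\N + \cdots + b_j\N$. The $b_i$ may be negative or zero. The
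remainder $y \bmod m$ is taken in $[0,m-1]$.

\subsection{Matrix groups}\label{sec-matrix}
For $\alpha \in \CC \setminus \{0\}$, the group $T(\alpha) \le \GL(2,\CC)$ is
generated by
\[
a = \mat{1}{1} \quad\text{and}\quad t = \mat{\alpha}{0}.
\]
For an integer $q \ge 2$, these matrices give the standard isomorphism
$\BS(1,q) \cong T(q)$, see \cite[III.15.C]{Woe}. A word over
$\{a^{\pm1},t^{\pm1}\}$ evaluates to a matrix with rows $(\alpha^\ell, f(\alpha))$
and $(0,1)$. Here $\ell$ is the exponent sum of $t$ in the word, and the Laurent
polynomial $f \in \Z[X,X^{-1}]$ has one summand $\pm X^s$ for each letter
$a^{\pm1}$, where $s$ is the exponent sum of $t$ to the left of that letter.

Consider elements
\[
g_i = \mat{\alpha^{\ell_i}}{v_i} \quad (i \in [1,d])
\qquad\text{and let}\qquad I = \{ i \in [1,d] \mid \alpha^{\ell_i} = 1\}.
\]
For $x \in \Z$, the upper right entry of $g_i^x$ is $v_ix$ if $i \in I$, and
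$v_i(\alpha^{\ell_i x}-1)/(\alpha^{\ell_i}-1)$ otherwise. Given integers
$k_0,x_1,\ldots,x_d$, define the \emph{levels} $k_0,\ldots,k_d$ by
$k_i = k_{i-1} + \ell_i x_i$. Multiplying out gives
\begin{equation}\label{eq-product}
t^{k_0} g_1^{x_1} \cdots g_d^{x_d} = \mat{\alpha^{k_d}}{w},
\qquad
w = \sum_{i \in I} v_i x_i \alpha^{k_i}
  + \sum_{i \notin I} v_i\,\frac{\alpha^{k_i} - \alpha^{k_{i-1}}}{\alpha^{\ell_i}-1}.
\end{equation}

\subsection{Knapsack and the power word problem}
Let $G$ be a finitely generated group, whose elements are given as words over the
generators and their inverses. The problem $\KP(G)$ is:
\begin{description}
\item[Input] Elements $g_1,\ldots,g_d,h \in G$.
\item[Question] Does \eqref{eq-knapsack} hold for some $x_1,\ldots,x_d \in \N$?
\end{description}
Allowing constants between the powers, as in \cite{GLZ}, gives nothing new. The
identity $v g^x = (vgv^{-1})^x v$ moves them to the right in polynomial time. The
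problem $\PowWP(G)$ is:
\begin{description}
\item[Input] Elements $g_1,\ldots,g_d \in G$ and integers $x_1,\ldots,x_d$ in binary.
\item[Question] Is $g_1^{x_1} \cdots g_d^{x_d} = 1$?
\end{description}

\section{Knapsack for BS(1,q)}

\begin{theorem}[\cite{GLZ,LZ}]\label{thm-KP}
Let $q \ge 2$ be an integer. Then $\KP(\BS(1,q))$ is $\NP$-complete.
\end{theorem}

The upper bound rests on two lemmas about integers.

\subsection{Carries}
The first lemma splits an equation between powers of $q$ into conditions that each
involve one gap.

\begin{lemma}\label{lem-carries}
Let $b_i,c_i \in \Z$ for $i \in [0,d]$, and let $C = \sum_i (|b_i| + |c_i|)$. Let
$0 \le e_0 \le \cdots \le e_d$ be integers, and put $\gamma_j = e_{j+1} - e_j$ for
$j<d$ and $\gamma_d = 0$. Then
\begin{equation}\label{eq-global}
\sum_{i=0}^d c_i q^{e_i} \in \sum_{i=0}^d b_i q^{e_i}\N
\end{equation}
if and only if there are $r_0,\ldots,r_{d+1} \in [-C,C]$ with $r_0 = r_{d+1} = 0$ and
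\begin{equation}\label{eq-local}
c_j + r_j - r_{j+1} q^{\gamma_j} \in b_0\N + \cdots + b_j\N
\qquad\text{for all } j \in [0,d].
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq-local}, multiply by $q^{e_j}$, and sum over $j$. The $r_j$
cancel, and \eqref{eq-global} follows because
$b_i q^{e_j}\N \subseteq b_i q^{e_i}\N$ for $i \le j$.

Conversely, let $\sum_i (c_i q^{e_i} - b_i Y_i) = 0$ with $Y_i \in q^{e_i}\N$.
Choose $e_{d+1} \ge e_d$ such that $q^{e_{d+1}}$ exceeds all $Y_i$. For
$j \in [0,d+1]$, cut the sum off at position $e_j$:
\[
R_j = \sum_{i<j} \bigl( c_i q^{e_i} - b_i\,(Y_i \bmod q^{e_j}) \bigr).
\]
Then $R_0 = R_{d+1} = 0$ and $|R_j| \le C q^{e_j}$. Modulo $q^{e_j}$, the number
$R_j$ is congruent to the whole sum, which is zero. So the \emph{carry}
$r_j = R_j/q^{e_j}$ is an integer in $[-C,C]$. Since $Y_j \bmod q^{e_j} = 0$, we
have for $j \in [0,d]$
\[
c_j + r_j - r_{j+1}q^{\gamma_j}
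= \frac{c_jq^{e_j} + R_j - R_{j+1}}{q^{e_j}}
= \sum_{i \le j} b_i\,
  \frac{(Y_i \bmod q^{e_{j+1}}) - (Y_i \bmod q^{e_j})}{q^{e_j}} .
\]
Each fraction in the last sum lies in $\N$: it is the number formed by the $q$-ary
digits of $Y_i$ in the positions $e_j,\ldots,e_{j+1}-1$.
\end{proof}

The second lemma is a standard reduction of coefficients. After a small guess, it
leaves only one generator in \eqref{eq-local}.

\begin{lemma}\label{lem-one}
Let $m,b_0,\ldots,b_j \in \Z$, and let $B \ge 1$ be a multiple of every non-zero
$b_i$. Then $m \in b_0\N + \cdots + b_j\N$ if and only if
$m - \sum_i b_i z_i \in \beta\N$ for some $z_0,\ldots,z_j \in [0,B-1]$ and some
$\beta \in \{b_0,\ldots,b_j\}$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. If $m = \sum_i b_iy_i$ with $y_i \in \N$, let
$z_i = y_i \bmod B$. Then $m' = m - \sum_i b_iz_i$ equals
$B \sum_i b_i \lfloor y_i/B \rfloor$. If $m'=0$, any $\beta$ will do. Otherwise
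some $\beta = b_i$ has the same sign as $m'$, and $\beta \mid B \mid m'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-KP}}
The lower bound is obtained as in \cite{GLZ}. Given $m_1,\ldots,m_d,m \in \N$ in
binary, it is $\NP$-hard to decide whether $m \in m_1\N + \cdots + m_d\N$
\cite[Chapter~15]{PS}. This holds exactly if
$(a^{m_1})^{x_1} \cdots (a^{m_d})^{x_d} = a^m$ is solvable. The reduction takes
polynomial time, since for $n = \sum_{i=0}^s n_iq^i$ with $n_i \in [0,q-1]$ the
element $a^n$ is represented by the word
$a^{n_0}\, t a^{n_1} \cdots t a^{n_s}\, t^{-s}$.

We prove the upper bound in four steps. A number is called \emph{short} if its bit
length is polynomial in the length of the input.

\medskip
\noindent\textbf{Step 1:} Passing to levels.
We use the notation of Section~\ref{sec-matrix} with $\alpha = q$, so that
$I = \{i \mid \ell_i = 0\}$. Let $(q^\ell, v)$ be the first row of $h$. Multiply
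\eqref{eq-knapsack} on the left by $t^{k_0}$, for an arbitrary $k_0 \in \Z$. By
\eqref{eq-product}, the equation holds if and only if $k_d - k_0 = \ell$ and
\[
v q^{k_0} - \sum_{i \notin I} \frac{v_i}{q^{\ell_i}-1}\,(q^{k_i} - q^{k_{i-1}})
= \sum_{i \in I} v_i x_i q^{k_i}.
\]
Clearing denominators and collecting terms, we compute in polynomial time integers
$b_i,c_i$ ($i \in [0,d]$) such that this reads
$\sum_i c_iq^{k_i} = \sum_{i \in I} b_i x_i q^{k_i}$, where we set $b_i = 0$ for
$i \in [0,d] \setminus I$. For $i \notin I$ the exponent $x_i$ is determined by
the levels, and for $i \in I$ it has no influence on them. Hence
\eqref{eq-knapsack} is solvable if and only if there are integers
$k_0,\ldots,k_d$ with
\begin{gather}
k_d - k_0 = \ell \quad\text{and}\quad k_i - k_{i-1} \in \ell_i\N
\ \text{ for all } i \in [1,d], \label{eq-levels} \\
\sum_{i=0}^d c_i q^{k_i} \in \sum_{i=0}^d b_i q^{k_i}\N. \label{eq-monoid}
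\end{gather}
Both conditions are invariant under adding the same integer to all levels, so we
may require the lowest level to be $0$.

\medskip
\noindent\textbf{Step 2:} Defining certificates.
Let $B = \prod_{b_i \neq 0} |b_i|$ (the empty product is $1$) and
$C = \sum_i (|b_i|+|c_i|)$. Both are short. A \emph{certificate} consists of
\begin{itemize}
\item levels $k_0,\ldots,k_d$ that satisfy \eqref{eq-levels}, and a permutation
$\pi$ of $[0,d]$ with $0 = k_{\pi(0)} \le \cdots \le k_{\pi(d)}$,
\item carries $r_0,\ldots,r_{d+1} \in [-C,C]$ with $r_0 = r_{d+1} = 0$,
\item numbers $z_{ij} \in [0,B-1]$ and
$\beta_j \in \{b_{\pi(0)},\ldots,b_{\pi(j)}\}$ for $0 \le i \le j \le d$,
\end{itemize}
such that
\begin{equation}\label{eq-test}
u_j - r_{j+1}q^{\gamma_j} \in \beta_j\N \qquad\text{for all } j \in [0,d].
\end{equation}
Here $u_j = c_{\pi(j)} + r_j - \sum_{i \le j} b_{\pi(i)} z_{ij}$, and the gaps are
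$\gamma_j = k_{\pi(j+1)} - k_{\pi(j)}$ for $j<d$ and $\gamma_d = 0$.

Apply Lemma~\ref{lem-carries} to \eqref{eq-monoid}, with the terms sorted by
$\pi$, and then Lemma~\ref{lem-one} to each of the conditions \eqref{eq-local}.
This shows that \eqref{eq-knapsack} is solvable if and only if a certificate
exists. All numbers in a certificate are short, except possibly the levels.
Moreover, $|u_j| \le (B+1)C$.

\medskip
\noindent\textbf{Step 3:} Shortening the gaps.
Two of the numbers $q^0,\ldots,q^B$ are congruent modulo $B$. So there is a
$p \in [1,B]$ with $q^{\gamma+p} \equiv q^\gamma \pmod B$ for all $\gamma \ge B$.
Consider the short numbers
\[
P = p \prod_{\ell_i \neq 0} |\ell_i|
\qquad\text{and}\qquad N = (B+1)(C+1) + |\ell| .
\]
Suppose that a certificate has a gap $\gamma_j \ge N+P$. Subtract $P$ from
$k_{\pi(j+1)},\ldots,k_{\pi(d)}$ and keep everything else. The only gap that
changes is $\gamma_j$, and it remains at least $N$. We check that the result is
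again a certificate.

A difference of two levels can change only if its absolute value is at least
$N+P$. In that case it changes by $P$ and keeps its sign. Thus $k_d - k_0 = \ell$
is unchanged, and so is $k_i - k_{i-1} = 0$ when $\ell_i = 0$. When
$\ell_i \neq 0$, the difference $k_i - k_{i-1}$ stays in $\ell_i\N$ because
$\ell_i \mid P$. So \eqref{eq-levels} is preserved.

In \eqref{eq-test}, only the $j$-th condition is affected, and only if
$r_{j+1} \neq 0$. Since $q^N > |u_j|$, the number $u_j - r_{j+1}q^{\gamma_j}$ then
has the sign of $-r_{j+1}$ both before and after the change. In particular
$\beta_j \neq 0$, and hence $\beta_j \mid B$. The number also keeps its residue
modulo $B$, because $p \mid P$ and $N \ge B$. So it stays in $\beta_j\N$.

Repeating this, we reach a certificate whose gaps are all less than $N+P$. Its
levels lie in $[0,d(N+P)]$ and are therefore short.

\medskip
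\noindent\textbf{Step 4:} Checking a certificate.
The algorithm guesses a certificate with short levels, in binary. The only
conditions that involve long numbers are those in \eqref{eq-test}. An integer
$m = u - rq^\gamma$ lies in $\beta\N$ if and only if either $m=0$, or $\beta m>0$
and $\beta \mid m$. Let $n$ be the bit length of $|u|$, so that $q^n > |u|$. Then
$m$ has the same sign ($-1$, $0$ or $1$) as the short number
$u - rq^{\min(\gamma,n)}$. For $\beta \neq 0$, we find $m \bmod |\beta|$ by
repeated squaring. All checks thus take polynomial time, and $\KP(\BS(1,q))$ is
in $\NP$. \qed

\begin{remark}
The doubly exponential solutions in \cite{GLZ} come from the equation
$2^x - (3^n+1) = 3^n z$. In Lemma~\ref{lem-carries} this is the case $q=2$, $d=1$,
$(e_0,e_1) = (0,x)$, $(b_0,b_1) = (3^n,0)$ and $(c_0,c_1) = (-3^n-1,1)$. The gap
$x = 2\cdot 3^{n-1}$ and the carry $r_1 = -1$ witness solvability, and the number
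$z$ is never written down.
\end{remark}

\section{Power word problem for \texorpdfstring{$T(\alpha)$}{T(alpha)}}

\begin{theorem}[\cite{GLZ}]\label{thm-PowWP}
Let $\alpha \in \CC \setminus \{0\}$. Then $\PowWP(T(\alpha))$ is in
$\mathsf{DLOGTIME}$-uniform $\TC^0$.
\end{theorem}

The functions computable in uniform $\TC^0$ are closed under composition and
include the following \cite{Ebe,HAB,Vol}: counting; sorting, iterated addition,
iterated multiplication and division with remainder of binary integers; and
iterated multiplication of integer polynomials and their division by a monic one.
Here polynomials are \emph{dense}, that is, given by the list of all their
coefficients in binary. Laurent polynomials with polynomially bounded exponents
are handled by shifting.

\subsection{Gaps}
We recall two textbook facts about a number field $K$ of degree $\delta$
\cite[Sections~1.3--1.5]{BG}. Let $|\cdot|_\nu$ range over the absolute values of
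$K$ that extend the usual absolute value or a $p$-adic absolute value of $\Q$. The
local degrees $\delta_\nu$ are positive integers, and their sum over the
archimedean $\nu$ is $\delta$. Let $\rho \in K \setminus \{0\}$.
\begin{itemize}
\item (Product formula) We have $|\rho|_\nu = 1$ for all but finitely many $\nu$,
and $\prod_\nu |\rho|_\nu^{\delta_\nu} = 1$.
\item (Kronecker) If $|\rho|_\nu = 1$ for all $\nu$, then $\rho$ is a root of unity.
\end{itemize}
The next lemma is a qualitative form of the gap theorem in \cite{Len}, and the
argument is Lenstra's.

\begin{lemma}\label{lem-gap}
If $\alpha \in \CC \setminus \{0\}$ is not a root of unity, then there is an
integer $\kappa \ge 1$ with the following property. Let $e_0 \le \cdots \le e_n$,
$c_0,\ldots,c_n$ and $s \ge 1$ be integers with $\sum_i |c_i| \le 2^s$ and
$\sum_i c_i\alpha^{e_i} = 0$. If $e_{j+1} - e_j \ge \kappa s$, then
$\sum_{i \le j} c_i \alpha^{e_i} = 0$.
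\end{lemma}

\begin{proof}
For transcendental $\alpha$, take $\kappa = 1$. Otherwise let $K = \Q(\alpha)$. By
the two facts, $|\alpha|_\nu < 1$ for some $\nu$, and so
$\mu = \prod_\nu \min(1,|\alpha|_\nu)^{\delta_\nu} < 1$. Choose $\kappa$ with
$2^\delta\mu^\kappa < 1$. Let $\gamma = e_{j+1} - e_j$ and consider
\[
\rho = \sum_{i \le j} c_i \alpha^{e_i - e_j}
     = -\alpha^\gamma \sum_{i>j} c_i \alpha^{e_i - e_{j+1}} .
\]
Put $C_\nu = 2^s$ for archimedean $\nu$ and $C_\nu = 1$ otherwise. Using the first
sum when $|\alpha|_\nu \ge 1$ and the second when $|\alpha|_\nu<1$, we get
$|\rho|_\nu \le C_\nu \min(1,|\alpha|_\nu)^\gamma$. If $\rho \neq 0$, the product
formula gives the contradiction
$1 \le 2^{s\delta}\mu^\gamma \le (2^\delta\mu^\kappa)^s < 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-PowWP}}
Every computation below is a composition of a constant number of the operations
listed above, each applied in parallel. From the word for $g_i$ we get, by
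counting, the number $\ell_i$ and a dense Laurent polynomial $f_i$ with
$v_i = f_i(\alpha)$. We compute the levels $k_i$ in binary, starting from
$k_0 = 0$. An equality $\alpha^k = 1$ says that $k=0$ or, if $\alpha$ is a root of
unity, that its order divides $k$. So we can determine $I$ and test whether
$\alpha^{k_d} = 1$. It remains to test whether $w = 0$ in \eqref{eq-product}.

Let $D = \prod_{i \notin I}(X^{\ell_i}-1)$, and for $i \notin I$ let $D_i$ be this
product without its $i$-th factor. Then $D(\alpha) \neq 0$ and
$D(\alpha)\,w = Q(\alpha)$, where
\[
Q = \sum_{i \in I} x_i f_i D\, X^{k_i}
  + \sum_{i \notin I} f_i D_i\,(X^{k_i} - X^{k_{i-1}}).
\]
Compute the dense products $f_iD$ and $f_iD_i$, list all the resulting terms of
$Q$, and sort them. This gives $Q = \sum_{j=0}^n c_jX^{e_j}$ with binary integers
$c_j$ and $e_0 \le \cdots \le e_n$.

We now choose exponents $e'_j \in [0,N]$, for a polynomially bounded $N$, such
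that $Q' = \sum_j c_j X^{e'_j}$ vanishes at $\alpha$ if and only if $Q$ does. If
$\alpha$ is a root of unity, reduce each $e_j$ modulo its order. Otherwise let $s$
be the bit length of $1+\sum_j |c_j|$ and put
\[
e'_j = \sum_{i<j} \min(e_{i+1} - e_i,\, \kappa s) \le n\kappa s .
\]
Cut $Q$ and $Q'$ into blocks at the gaps of length at least $\kappa s$.
Corresponding blocks agree up to multiplication by a power of $X$. By
Lemma~\ref{lem-gap}, each of $Q$ and $Q'$ vanishes at $\alpha$ exactly if all its
blocks do. So $Q'$ is as required.

Finally, compute $Q'$ in dense form by adding up terms with equal exponents. If
$\alpha$ is transcendental, test whether all coefficients are zero. If $\alpha$ is
algebraic, fix an integer $m \ge 1$ such that $m\alpha$ is an algebraic integer,
and test whether the monic minimal polynomial of $m\alpha$ divides
$m^N Q'(X/m) \in \Z[X]$. \qed

\section{Open problems}

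Our arguments do not settle the following two questions from \cite{GLZ}.
\begin{itemize}
\item For which $\alpha$ is $\KP(T(\alpha))$ decidable?
Formula~\eqref{eq-product} holds for all $\alpha$. But Lemma~\ref{lem-carries}
uses $q\N \subseteq \N$, which already fails with $3/2$ in place of $q$.
\item Does Theorem~\ref{thm-PowWP} extend to all finitely generated solvable
linear groups? With several multiplicatively independent diagonal entries, the
levels become vectors, and Lemma~\ref{lem-gap} no longer applies.
\end{itemize}

\end{document}
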